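\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\tikzset{va/.style={circle,draw,fill=white,inner sep=2pt},
         vb/.style={circle,draw,fill=black,inner sep=2pt},
         vx/.style={rectangle,draw,fill=gray!40,inner sep=2.2pt}}

\begin{document}

\centerline{{\Large \bf A short proof of the odd $K_{3,3}$ subdivision theorem}}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
We give a short proof of a theorem of Thomas and Whalen: if a bipartite graph is
internally $4$-connected and not planar, then it contains a subdivision of $K_{3,3}$
in which all nine paths have odd length. The proof needs only standard forms of the
theorems of Kuratowski and Menger, and it finds the subdivision in polynomial time.
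\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges.
We start from the following standard form of Kuratowski's theorem; see~\cite{Hall}.

\begin{theorem}\label{thm:kur}
Every $3$-connected non-planar graph other than $K_5$ contains a subdivision of $K_{3,3}$.
\end{theorem}

\noindent
In a bipartite graph one may ask for a subdivision that respects the bipartition.
We adopt the terminology of Thomas and Whalen~\cite{TW}.

\begin{definition}
A \emph{hex} of a graph $G$ is a subgraph that is a subdivision of $K_{3,3}$.
Its six vertices of degree three are its \emph{feet}, and the nine paths corresponding
to the edges of $K_{3,3}$ are its \emph{segments}. The feet form two \emph{sides} of
size three, corresponding to the two parts of $K_{3,3}$.
The hex is \emph{odd} if all its segments have odd length.
A bipartite graph is \emph{internally $4$-connected} if it is a $3$-connected graph on
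five or more vertices and, whenever three vertices are deleted, the remaining ones cannot
be divided into two sets of size at least two with no edge between them.
\end{definition}

Our purpose is to give a simpler proof of the main result of~\cite{TW}.

\begin{theorem}[Thomas and Whalen]\label{thm:main}
If a bipartite graph is internally $4$-connected and not planar, then it has an odd hex.
\end{theorem}

\noindent
An example in~\cite{TW} shows that $3$-connectivity is not enough.

The theorem comes from the study of Pfaffian orientations. Little~\cite{Little} showed
that a bipartite graph fails to have such an orientation exactly when it has an odd hex
whose deletion leaves a graph with a perfect matching. Pfaffian bipartite graphs were
described structurally by McCuaig~\cite{McC} and by Robertson, Seymour and
Thomas~\cite{RST}. As noted in~\cite{TW}, the special case of Theorem~\ref{thm:main} for
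braces follows from~\cite{RST}.

The only proof of Theorem~\ref{thm:main} known to us is the original one. It begins with a
lemma on adding a fourth path to three paths with a common end~\cite[Lemma~5]{TW}, proved
by a long analysis of augmenting sequences. That lemma is strengthened to one with four
outcomes~\cite[Lemma~7]{TW}. Four separate case analyses then raise the number of odd
segments to four, five, six and nine.

We keep the statement of the first lemma (Lemma~\ref{lem:main} below), the idea of proving
it by enlarging the target set, and the plan of improving a hex by repeated use of it.
These are all due to Thomas and Whalen. There are two changes.
First, we prove the lemma without augmenting sequences. We enlarge the target set until
its neighbors are unavoidable, in the spirit of Tutte's maximal bridge
argument~\cite{Tutte}, and use the fact that a vertex can send three paths to a set while
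avoiding any one vertex of its own color.
Second, we count correctly colored feet instead of odd segments. An attempt to correct one
foot may spoil another, but then the same problem recurs in a smaller part of the graph,
with the colors exchanged. This induction removes the need for the strengthened lemma and
for the four case analyses.

Section~\ref{sec:lemmas} contains two lemmas about fans, and Section~\ref{sec:proof}
deduces Theorem~\ref{thm:main} from them.

\section{Lemmas}\label{sec:lemmas}

From now on $G$ is an internally $4$-connected bipartite graph with \emph{colors} $A$ and
$B$. We write $\backslash$ for deletion of vertices, and $xPy$ for the subpath of a path
$P$ between $x$ and $y$.

Let $X\subseteq V(G)$ and $y\in V(G)-X$. A \emph{fan} from $y$ to $X$ is a union of paths
from $y$ to $X$, called \emph{legs}, that pairwise share only $y$ and have only their last
vertices in $X$. These last vertices are the \emph{ends} of the fan, and $y$ is its
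\emph{center}. A \emph{$3$-fan} is a fan with three legs.
We use Perfect's form of Menger's theorem~\cite{Perfect}, which holds in every graph.

\begin{theorem}\label{thm:perfect}
Let $F$ and $F'$ be fans from $y$ to $X$, where $F'$ has more legs than $F$. Then
$F\cup F'$ contains a fan from $y$ to $X$ that has as many legs as $F'$ and whose ends
include the ends of $F$.
\end{theorem}

\begin{lemma}\label{lem:fan}
Let $|X|\ge5$, and let $I$ be the set of ends of a fan from $y$ to $X$, with $|I|\le2$.
Then some $3$-fan from $y$ to $X$ has $I$ among its ends. If $z\in X-I$ has the same color
as $y$, then this $3$-fan can be chosen to avoid $z$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:perfect} we may ignore $I$. The first assertion then follows from
$3$-connectivity. If the second fails, then by Menger's theorem a set $C$ of at most two
vertices other than $y$ separates $y$ from $X-\{z\}$ in $G\backslash z$. Since $y$ has at
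least three neighbors and $z$ is not one of them, the component of
$G\backslash(C\cup\{z\})$ containing $y$ has at least two vertices. At least two vertices
of $X$ lie in other components, contrary to internal $4$-connectivity.
\end{proof}

\begin{definition}
Let $v,p,q\in X$ be distinct, with $v\in B$. We define two kinds of subgraph \emph{on}
$(X;v,p,q)$; see Figure~\ref{fig:forkring}. Each meets $X$ in exactly four vertices, its
\emph{leaves}: these are $v,p,q$ and a further vertex $x$, called the \emph{exit}.
\begin{itemize}
\item A \emph{fork} consists of a fan to $X$ with center in $B$ and ends $v,p,q$, and a
path to $x$ from a vertex $u\in A$ of the leg ending in $v$. The path meets the fan only
in $u$.
\item A \emph{ring} consists of a cycle in $G\backslash X$ through distinct vertices
$b,a,b',a'$ in this order, where $a,a'\in A$ and $b,b'\in B$, and four disjoint paths from
these vertices to $p,v,q,x$, respectively. Each path meets the cycle only in its first
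vertex.
\end{itemize}
When $v\in A$ we use the same definitions with the colors exchanged.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vb,label=above:$t$] (t) at (0,0) {};
\node[va,label=above:$u$] (u) at (1.3,0) {};
\node[vx,label=left:$p$] (p) at (-0.9,1) {};
\node[vx,label=left:$q$] (q) at (-0.9,-1) {};
\node[vb,label=right:$v$] (v) at (2.2,1) {};
\node[vx,label=right:$x$] (x) at (2.2,-1) {};
\draw (p)--(t)--(q) (t)--(u) (v)--(u)--(x);
\begin{scope}[xshift=6.5cm]
\node[vb,label=above:$b$] (b) at (-0.5,0.5) {};
\node[va,label=above:$a$] (a) at (0.5,0.5) {};
\node[vb,label=below:$b'$] (bb) at (0.5,-0.5) {};
\node[va,label=below:$a'$] (aa) at (-0.5,-0.5) {};
\node[vx,label=left:$p$] (p2) at (-1.5,1) {};
\node[vb,label=right:$v$] (v2) at (1.5,1) {};
\node[vx,label=right:$q$] (q2) at (1.5,-1) {};
\node[vx,label=left:$x$] (x2) at (-1.5,-1) {};
\draw (b)--(a)--(bb)--(aa)--(b) (b)--(p2) (a)--(v2) (bb)--(q2) (aa)--(x2);
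\end{scope}
\end{tikzpicture}
\caption{A fork and a ring. Lines represent paths. White vertices are in $A$, black
vertices are in $B$, and squares may have either color.}
\label{fig:forkring}
\end{figure}

In a ring, any three leaves are the ends of a fan whose center has the color of $v$.
In a fork this holds for the triples $\{v,p,q\}$ and $\{x,p,q\}$.

\begin{lemma}\label{lem:main}
Let $|X|\ge5$, and suppose that some $3$-fan to $X$ has center in $B$ and ends $v\in B$
and $p,q\in A$. Then there is a fork or a ring on $(X;v,p,q)$.
\end{lemma}

\begin{proof}
Take a counterexample $(X;v,p,q)$ in $G$ with $|X|$ maximum. A fan to $X$ is \emph{good}
if its center is in $B$ and its ends are $v,p,q$. When a good fan $F$ is under discussion,
$t$ denotes its center and $L,P,Q$ its legs ending in $v,p,q$, respectively.
A \emph{port} is a vertex outside $X$ with a neighbor in $X-\{v,p,q\}$. There is a port,
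because by Lemma~\ref{lem:fan} some $3$-fan from $t$ to $X$ avoids $v$.

\medskip
\noindent(1) \emph{Every good fan contains every port.}
\smallskip

If a good fan misses a port $s$, then by maximality there is a fork or ring on
$(X\cup\{s\};v,p,q)$. If its exit is $s$, add an edge from $s$ to $X-\{v,p,q\}$.
In either case we have a fork or ring on $(X;v,p,q)$, a contradiction.

\medskip
\noindent(2) \emph{For every good fan $F$, all ports belong to $B\cap V(P\cup Q)$.}
\smallskip

Suppose that a port $s$ violates this. By (1) it lies on $F$. It is not in $A\cap V(L)$,
for that would give a fork. So by symmetry either $s\in B$ is internal to $L$, or $s\in A$
is internal to $P$. Let $N$ be the part of that leg from $s$ to $X$. The two ends of $N$
have the same color, so by maximality there is a fork or ring $E$ on $(X\cup V(N);s,p,q)$
or on $(X\cup V(N);v,s,q)$, respectively. Its exit $z$ lies on $N\backslash s$, as
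otherwise $E\cup N$ satisfies the lemma.

If $s\in V(L)$ or $E$ is a ring, then the three leaves other than $s$ are the ends of a
fan in $E$ with center in $B$. Continuing from $z$ along $N$ gives a good fan missing $s$,
contrary to (1). So $s\in A\cap V(P)$ and $E$ is a fork. By changing $F$ we may assume
that $E\cup N=F\cup R$, where $R$ is a path from a vertex $u\in A\cap V(L)$ to $z$.

We may also arrange that $z\in B$. Indeed, if $z\in A$, then $R$ has an internal vertex
$y\in B$. Lemma~\ref{lem:fan} gives a $3$-fan from $y$ to $X\cup V(F)$ with ends $u,z,z'$,
and $z'\in V(F)$ by (1). Suppose that $z'\notin V(N)$. The tree $F\backslash V(N)$ contains
two disjoint paths from $\{u,z'\}$ to $\{v,q\}$, since $u$ has degree two in it and
separates $v$ from $q$. These paths and $zNp$ extend the $3$-fan to a good fan missing
$s$, contrary to (1). So $z'\in V(N)$. Replace $zPz'$ by the legs ending in $z$ and $z'$,
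replace $R$ by the third leg, and let $y$ be the new $z$.

Now the cycle of $F\cup R$ passes through $z,u,t,s$ in this order. Together with $zPp$,
$uLv$, $Q$ and an edge from $s$ to $X-\{v,p,q\}$, it forms a ring. This contradiction
proves (2).

\medskip
\noindent(3) \emph{The center of every good fan is a port.}
\smallskip

Suppose that $t$ is not a port. Let $p'$ be the port on $P$ nearest to $t$, or $p$ if
there is none, and define $q'$ on $Q$ likewise. Call the vertices of $p'Pp$ \emph{left}
and those of $q'Qq$ \emph{right}, and add them all to $X$ to form $X'$. By (2) the set
$X'$ contains all ports, so each end of a fan from $t$ to $X'$ is left, right, or $v$.
A $3$-fan from $t$ to $X'$ with one end of each kind extends to a good fan, and so by (1)
its ends are $p',q',v$.

By symmetry we may assume that $p'$ is a port, and hence $p'\in B$. Lemma~\ref{lem:fan}
gives a $3$-fan from $t$ to $X'$ with ends $v,q',z$, where $z\neq p'$. Thus $z$ is right.
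It follows that $q'\ne q$, so $q'$ is a port too, and symmetrically there is a $3$-fan
from $t$ to $X'$ whose ends are $v$ and two left vertices. By Theorem~\ref{thm:perfect}
there is one whose ends are $v$, $z$ and a left vertex. This is impossible as $z\ne q'$,
and (3) follows.

\medskip
Fix a good fan, put $M=P\cup Q$, and let $u\in A$ be the neighbor of $v$ on $L$.
By (2) it is not a port, so $v$ is its only neighbor in $X$. Every other neighbor $y$ of
$u$ is the center of a good fan. This is clear if $y\in V(M)$. Otherwise apply
Lemma~\ref{lem:fan} to the path $yuv$ and the set $X\cup V(M)$; the two new ends lie on
$M$ by (2), and we continue along $M$ to $p$ and $q$. So by (3) all neighbors of $u$ other
than $v$ are ports, and hence lie on $M$. There are at least two of them. Let $b$ be the
first and $b'$ the last, as $M$ is traversed from $p$ to $q$.

Let $s$ be the first port on $M$ after $b$, and let $W$ be the set of internal vertices of
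$bMs$. Since $b,s\in B$, the set $W$ is not empty. Let $C$ be the component of
$G\backslash\{b,s,v\}$ containing $W$. We claim that $C$ is disjoint from
$Z=(X\cup V(M)\cup\{u\})-W$. Otherwise take a shortest path in $C$ from $W$ to $Z$. Its
penultimate vertex is neither a port nor $v$, so its last vertex lies on $M$, outside
$bMs$. Rerouting $M$ along this path gives a path from $p$ to $q$ that either misses $b$
and contains $b'$, or misses $s$ and contains $b$. Adding $b'uv$ or $buv$, respectively,
gives a good fan contrary to (1). This proves the claim.

By $3$-connectivity $v$ has a neighbor in $C$. A path from $b$ to $v$ through $C$ and the
path $pMb\cup bub'\cup b'Mq$ form a good fan, and so $s=b'$ by (1). But then $\{b,b',v\}$
separates $V(C)\cup\{u\}$ from $X-\{v\}$, contrary to internal $4$-connectivity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We regard the sides of a hex $H$ as an ordered pair $(S,T)$, and put
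$$\alpha(H)=|S\cap A|,\qquad \beta(H)=|T\cap B|.$$
If $\alpha(H)=\beta(H)=3$, then $H$ is odd. We call $H$ \emph{improvable} if $G$ has a hex
$H^*$ with $\alpha(H^*)>\alpha(H)$ and $\beta(H^*)\ge\beta(H)$. Exchanging $A$ with $B$
and $S$ with $T$ exchanges $\alpha$ with $\beta$; we call the resulting version of a
statement its \emph{mirror image}.

The segment joining feet $y$ and $z$ is denoted by $H_{yz}$, and $\Theta(H,y)$ is the
vertex set of the union of the six segments that do not contain the foot $y$.
In the next two lemmas $H$ is a hex with
$$S=\{v,p,q\},\qquad T=\{t,r,s\},\qquad v,t\in B.$$
The other four feet may have any colors.

\begin{lemma}\label{lem:ring}
If there is a ring on $(\Theta(H,t);v,p,q)$, then $H$ is improvable.
\end{lemma}

\begin{proof}
Let $a,a',b,b',x$ be as in the definition of a ring. By the symmetries between $r$ and $s$
and between $p$ and $q$, we may assume that $x$ lies on $H_{pr}$ or is internal to
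$H_{vr}$.

In the first case add to the ring $H_{vr}$, $xH_{pr}r$, $H_{qr}$, $H_{ps}$ and $H_{qs}$.
This gives a hex with sides $(\{a,a',q\},\{b,b',r\})$. In the second case add $vH_{vr}x$,
$H_{vs}$, $H_{qs}$, $H_{pr}$ and $H_{qr}$. This gives a hex with sides
$(\{a,a',q\},\{b,b',v\})$. In both cases $\alpha$ has increased and $\beta$ has not
decreased.
\end{proof}

\begin{lemma}\label{lem:fork}
If there is a fork on $(\Theta(H,t);v,p,q)$, then $H$ is improvable.
\end{lemma}

\begin{proof}
Replacing the three segments at $t$ by the fan of the fork changes neither $\alpha$ nor
$\beta$. So we may assume that the fork consists of these segments and a path $R$ from a
vertex $u\in A\cap V(H_{vt})$ to the exit $w$. Let $Y$ be the set of vertices of $H$ that
are not internal to $H_{vt}$, and let $K$ be the vertex set of the component of
$G\backslash Y$ containing the interior of $H_{vt}$. We prove the lemma and its mirror
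image together, by induction on $|K|$. We may assume the following.

\medskip
\noindent$(*)$ \emph{No $3$-fan to $Y$ has center in $A$ and ends $v,t,x$ with
$x\in V(H_{vr}\cup H_{vs})$.}
\medskip

Indeed, if such a fan has $x\in V(H_{vr})$, say, then its center is joined to $t$, to $r$
through $x$, and to $s$ through $v$. So the center can replace the foot $v$, and $H$ is
improvable.

By $(*)$ applied to $H_{vt}\cup R$, and by symmetry, we may assume that $w$ is internal to
$H_{pr}$; see Figure~\ref{fig:step}. Let $F$ be any fan to $Y$ with center $u'\in A$ and
ends $w,t,v$; one such fan is $H_{vt}\cup R$. Delete from $H$ the edges and internal
vertices of $H_{vt}$ and $H_{vr}$, and add $F$. The result is a hex $H(F)$ with sides
$(\{u',p,q\},\{w,t,s\})$, and
$$\alpha(H(F))=\alpha(H)+1,\qquad \beta(H(F))\ge\beta(H)-1.$$
If $w\in B$, then in fact $\beta(H(F))\ge\beta(H)$ and we are done. So let $w\in A$.

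\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vb,label=left:$v$] (v) at (157.5:1.7) {};
\node[va,label=above:$u$] (u) at (112.5:1.7) {};
\node[vb,label=above:$t$] (t) at (67.5:1.7) {};
\node[vx,label=right:$q$] (q) at (22.5:1.7) {};
\node[vx,label=right:$r$] (r) at (-22.5:1.7) {};
\node[vx,label=below:$w$] (w) at (-67.5:1.7) {};
\node[vx,label=below:$p$] (p) at (-112.5:1.7) {};
\node[vx,label=left:$s$] (s) at (-157.5:1.7) {};
\draw (t)--(q)--(r)--(w)--(p)--(s)--(v) (t)--(p) (q)--(s);
\draw[ultra thick] (v)--(u)--(t) (u)--(w);
\draw[dashed] (v)--(r);
\end{tikzpicture}
\caption{The graph $H\cup R$. To obtain $H(F)$, replace the thick fan by $F$ and delete
the dashed segment.}
\label{fig:step}
\end{figure}

Apply Lemma~\ref{lem:main}, with the colors exchanged, to the fan $H_{vt}\cup R$. We obtain
a fork or ring $E$ on $(V(G)-K;w,t,v)$. Its exit $x$ has a neighbor in $K$, and so
$x\in Y$. Since $E$ contains a fan with center in $A$ and ends $x,t,v$, it follows from
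$(*)$ that $x\notin V(H_{vr}\cup H_{vs})$. Let $F\subseteq E$ be a fan with center
$u'\in A$ and ends $w,t,v$, and put $H'=H(F)$. Then $\Theta(H',u')=\Theta(H,v)$, and
$E\cup H_{vs}$ is a fork or ring on $(\Theta(H',u');w,t,s)$.

It now suffices to find a hex $H^*$ with $\beta(H^*)>\beta(H')$ and
$\alpha(H^*)\ge\alpha(H')$. If $E$ is a ring, the mirror image of Lemma~\ref{lem:ring}
provides one. If $E$ is a fork, the induction hypothesis does, once we check that
$|K'|<|K|$, where $Y'$ and $K'$ are defined from $H'$ and its segment $H'_{wu'}$ as $Y$
and $K$ were from $H$ and $H_{vt}$.

The interior of $H'_{wu'}$ lies in $K$. If $K'\not\subseteq K$, take a shortest path
within $K'$ from this interior to a vertex $x'\notin K$. Then $x'\in Y-Y'$, so $x'$ is
internal to $H_{vr}$. The union of this path and $F$ contains a fan to $Y$ with center
$u'$ and ends $v,t,x'$, contrary to $(*)$. Hence $K'\subseteq K$, and the inclusion is
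proper because $u'\in K-K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:kur} the graph $G$ has a hex. We first show that it has one with
$\alpha,\beta\ge2$. If not, then the two sides of every hex have the same majority color.
By symmetry we may assume that this color is $B$ for some hex. Among all such hexes choose
$H$ with the most feet in $A$, and order its sides so that $|S\cap A|\ge|T\cap A|$. Name
the feet as above, with $v,t\in B$, and pick $u\in A\cap V(H_{vt})$. By
Lemma~\ref{lem:fan}, after rerouting $H_{vt}$, there is a path from $u$ to a vertex
$w\in V(H)-V(H_{vt})$ with no other vertex in $H$.

If $w$ lies on $H_{pt}$ or $H_{qt}$, then $u$ can replace the foot $t$. The new hex still
has $S$ as a side and has more feet in $A$, a contradiction. Otherwise we have a fork, and
Lemma~\ref{lem:fork} gives a hex $H^*$ with $\beta(H^*)\ge2$ and $\alpha(H^*)>\alpha(H)$.
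Its majority color is $B$, so $\alpha(H^*)=1$ and $\alpha(H)=0$. Thus $H^*$ has a foot in
$A$ and $H$ has none, again a contradiction.

Now choose a hex $H$ with $\alpha,\beta\ge2$ and $\alpha+\beta$ maximum. If $H$ is not odd,
then by passing to the mirror image if necessary we may assume that $\alpha(H)=2$. Name
the feet so that $v,t\in B$ and $p,q\in A$. Lemma~\ref{lem:main}, applied to the three
segments at $t$, gives a fork or ring on $(\Theta(H,t);v,p,q)$. By Lemmas~\ref{lem:ring}
and~\ref{lem:fork} the hex $H$ is improvable, contrary to its choice.
\end{proof}

Finally, the proof can be carried out in polynomial time. In Lemma~\ref{lem:main}, network
flows decide whether some good fan misses a given port, so we can enlarge $X$ until (1)
holds. The argument from (3) onward then shows that (2) fails for the fixed good fan or
for one of the good fans constructed at the neighbors of $u$. The proof of (2) turns this
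failure into a fork or ring with a single recursive call. Lemma~\ref{lem:fork} calls
Lemma~\ref{lem:main} and itself at most once each, and the proof of
Theorem~\ref{thm:main} changes the hex a bounded number of times.

\begin{thebibliography}{9}

\bibitem{Hall} D.~W.~Hall, A note on primitive skew curves,
{\it Bull. Amer. Math. Soc.} {\bf 49} (1943), 935--936.

\bibitem{Little} C.~H.~C.~Little, A characterization of convertible $(0,1)$-matrices,
{\it J. Combin. Theory Ser. B} {\bf 18} (1975), 187--208.

\bibitem{McC} W.~McCuaig, P\'olya's permanent problem,
{\it Electron. J. Combin.} {\bf 11} (2004), \#R79.

\bibitem{Perfect} H.~Perfect, Applications of Menger's graph theorem,
{\it J. Math. Anal. Appl.} {\bf 22} (1968), 96--111.

\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas, Permanents, Pfaffian
orientations, and even directed circuits, {\it Ann. of Math.} {\bf 150} (1999), 929--975.

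\bibitem{TW} R.~Thomas and P.~Whalen, Odd $K_{3,3}$ subdivisions in bipartite graphs,
arXiv:1309.5336 (2013).

\bibitem{Tutte} W.~T.~Tutte, How to draw a graph,
{\it Proc. London Math. Soc.} (3) {\bf 13} (1963), 743--767.

\end{thebibliography}

\end{document}
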